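\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\erfc}{\operatorname{erfc}}
\def\qed{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Large-time behaviour of the Heat Kernel on\\ Asymptotically Hyperbolic Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Davies--Mandouvalos estimate gives the exact size of the heat kernel of hyperbolic space. Chen and Hassell extended it to asymptotically hyperbolic manifolds that are Cartan--Hadamard and have neither eigenvalues nor a resonance at the bottom of the essential spectrum. We determine the large-time size of the heat kernel on every asymptotically hyperbolic manifold, with no condition on topology, interior curvature, trapping or spectrum. Our upper and lower bounds match for all times $t\ge1$ and all pairs of points at distance $O(t)$. The hyperbolic estimate holds in this range precisely when there is no eigenvalue and no such resonance. Otherwise a second, explicit term must be added. We also obtain a uniform asymptotic formula. As an application, the hyperbolic estimate holds on Poincar\'e--Einstein manifolds with conformal infinity of nonnegative Yamabe type.
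\end{abstract}

\noindent {\it 2020 Mathematics Subject Classification}: 35K08, 58J35, 58J50, 35B40.

\noindent {\it Keywords and phrases}: Heat kernel, asymptotically hyperbolic manifold, resonance, local limit theorem.

\section{Introduction}\label{sec.intro}

This paper is concerned with the heat kernel $p_t(z,w)$ of an asymptotically hyperbolic manifold $(X,g)$ of dimension $n\ge2$. This means that $X$ is the interior of a compact connected manifold with boundary, and that $g=x^{-2}\overline g$, where $x$ is a boundary defining function, $\overline g$ is a metric smooth up to the boundary, and $|dx|_{\overline g}=1$ on the boundary. We put $\rho=(n-1)/2$ and write $d=d(z,w)$ for the distance. The essential spectrum of $-\Delta$ is $[\rho^2,\infty)$. The model result is due to Davies and Mandouvalos \cite{DM}.

\begin{theorem}\label{thm.DM} In $\Hn$ we have, for all $t>0$ and all $z,w$,
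\begin{equation}\label{DM}
p_t(z,w)\asymp t^{-n/2}(1+d)(1+d+t)^{(n-3)/2}\,e^{-\rho^2t-\rho d-d^2/4t}.
\end{equation}
\end{theorem}

Chen and Hassell \cite{CH} proved that \eqref{DM} remains true on an asymptotically hyperbolic manifold under three further hypotheses: $X$ is Cartan--Hadamard, $-\Delta$ has no eigenvalues, and there is no resonance at $\rho^2$. To our knowledge this is the most general sharp estimate available in this class. The first hypothesis enters through a high-energy description of the resolvent. It rules out closed geodesics, conjugate points and all nontrivial topology.

We ask here what the heat kernel looks like for large times when the three hypotheses are dropped. We give the answer in the region
\begin{equation}\label{region}
t\ge1,\qquad d(z,w)\le Lt,
\end{equation}
where $L>0$ is arbitrary and both points are free to go to infinity. In this region the right-hand side of \eqref{DM} is comparable to
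$$
H(d,t)=(1+d)\,t^{-3/2}\,e^{-\rho^2t-\rho d-d^2/4t}.
$$

Write the bottom of the spectrum as $\rho^2-\ka_0^2$ with $\ka_0\ge0$, and consider the Green function
\begin{equation}\label{green}
G(\ka;z,w)=\int_0^\infty e^{(\rho^2-\ka^2)t}\,p_t(z,w)\,dt,\qquad \ka>\ka_0 .
\end{equation}
It continues meromorphically across $\ka_0$. We call $X$ {\sl regular} if $\ka_0=0$ and $G$ has no pole at $0$; these are the two spectral hypotheses of \cite{CH}. Otherwise we call $X$ {\sl singular}. Then $G$ has a pole at $\ka_0$, which is a resonance if $\ka_0=0$ and comes from an eigenvalue if $\ka_0>0$. Our first result says that no geometric hypothesis is needed.

\begin{theorem}\label{thm.reg} Let $X$ be a regular asymptotically hyperbolic manifold. Then for every $L>0$ we have
\begin{equation}\label{est.reg}
p_t(z,w)\asymp H(d,t)\qquad\mbox{in the region \eqref{region}.}
\end{equation}
\end{theorem}

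To describe the remaining manifolds we need two solutions of the 1D heat equation in the variables $(a,t)$:
\begin{align}
\Phi_0(a,t)&=a\,(4\pi t^3)^{-1/2}\,e^{-a^2/4t},\label{phi0}\\
\Phi_1(a,t)&=(\pi t)^{-1/2}e^{-a^2/4t}+\ka_0\,e^{\ka_0^2t-\ka_0a}\,\erfc\Big(\frac{a-2\ka_0t}{2\sqrt t}\Big).\label{phi1}
\end{align}
Fix a point $o\in X$ and put $D=d(z,o)+d(o,w)$.

\begin{theorem}\label{thm.sing} Let $X$ be a singular asymptotically hyperbolic manifold. Then for every $L>0$ we have
\begin{equation}\label{est.sing}
p_t(z,w)\asymp H(d,t)+e^{-\rho^2t-\rho D}\,\Phi_1(D,t)\qquad\mbox{in the region \eqref{region}.}
\end{equation}
In particular, \eqref{est.reg} holds if and only if $X$ is regular.
\end{theorem}

For a resonance the new term is comparable to $t^{-1/2}e^{-\rho^2t-\rho D-D^2/4t}$. For an eigenvalue it has a front at $D=2\ka_0t$, of width $\sqrt t$, behind which it is comparable to $e^{-(\rho^2-\ka_0^2)t}e^{-(\rho+\ka_0)D}$.

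We can also identify the constant. Put $j=0$ if $X$ is regular, $j=1$ if it is singular, and
\begin{equation}\label{ampl}
A(\ka;z,w)=(\ka-\ka_0)^j\,e^{(\rho+\ka)d}\,G(\ka;z,w).
\end{equation}
We will see that $A$ extends holomorphically to $\ka=\ka_0$.

\begin{theorem}\label{thm.asym} Let $X$ be any asymptotically hyperbolic manifold and let $L>0$. Put $\ka'=\max\{\ka_0,d/2t\}$. Then
\begin{equation}\label{asym}
p_t(z,w)=e^{-\rho^2t-\rho d}\,\Phi_j(d,t)\,\big(A(\ka';z,w)+o(1)\big)\quad\mbox{as } d\to\infty,
\end{equation}
uniformly in the region \eqref{region}. The amplitude $A(\ka';z,w)$ is bounded. It is bounded away from zero if $X$ is regular, and also if $w$ stays in a compact set.
\end{theorem}

In the regular case \eqref{asym} reads
$$
p_t(z,w)\sim d\,(4\pi t^3)^{-1/2}\,e^{-\rho^2t+d^2/4t}\,G(d/2t;z,w),
$$
which in $\mathbb H^3$ is an identity.

Section \ref{sec.prelim} collects the known facts that we use. The main one is the Mazzeo--Melrose description of the resolvent at bounded energies. In Section \ref{sec.green} we bound the Green function from below by a barrier argument.

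Section \ref{sec.1D} contains the central step, a uniform inversion of the Laplace transform \eqref{green}. Since the heat kernel is positive, its time averages can be squeezed between averages against functions with compactly supported Fourier transform. High energies therefore never appear, and this is why the geodesic flow plays no role. The squeezing device comes from the local limit theorem of Stone \cite{St}. We combine it with exponential tilting, as in \cite{BR}. Saddle-point inversions of Green functions were used by Lalley \cite{La} on trees, and a related shift of contour is used in \cite{CH}.

Theorem \ref{thm.asym} is proved in Section \ref{sec.asym}, and Theorems \ref{thm.reg} and \ref{thm.sing} in Section \ref{sec.bounds}. There we separate the heat that has visited a compact core from the rest, in the spirit of the work of Grigor'yan and Saloff-Coste \cite{GS} on ends of polynomial growth. Section \ref{sec.ex} treats Einstein metrics and Kleinian groups.

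\medskip

\noindent {\sc Comments.} The notation $f\asymp g$ means that $f/g$ lies between two positive constants. Constants may depend on $X$ and on fixed parameters such as $L$, but never on $z,w,t$. The volume measure is $\mu$. Some restriction like \eqref{region} is necessary, since conjugate points on minimizing geodesics destroy \eqref{DM} for small times, see \cite{Mo}. We make no claim about the range $d/t\to\infty$.

\section{Preliminaries}\label{sec.prelim}

\noindent {\bf Geometry near infinity.} The function $x$ can be chosen so that on a collar $\{x<2\ell_0\}$, with coordinates $(x,\theta)$, $\theta\in\partial X$, the metric is $g=x^{-2}(dx^2+\gamma_x)$, where $\gamma_x$ is a smooth family of metrics on $\partial X$, see \cite{GL,JS}. There
\begin{equation}\label{lap}
\Delta=(x\partial_x)^2-2\rho\,x\partial_x+b(x,\theta)\,x^2\partial_x+x^2\Delta_{\gamma_x},
\end{equation}
with $b$ smooth, and $d\mu\asymp x^{-n}dx\,d\theta$. We may decrease $\ell_0<1$ when convenient. Let $|\theta-\theta'|$ be the distance of $\gamma_0$. Put
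$$
\ell(z,w)=\min\{\ell_0,\ x(z)+x(w)+|\theta(z)-\theta(w)|\}
$$
if both points lie in the collar, and $\ell(z,w)=\ell_0$ otherwise. Then
\begin{equation}\label{dist}
e^{-d(z,w)}\asymp x(z)\,x(w)/\ell(z,w)^2 .
\end{equation}
Indeed, we bound $d$ from above by moving along the $x$-lines up to height $\ell$ and joining the resulting points by a path of bounded length. For the lower bound, let $\chi(x)$ be a cutoff that equals $1$ for $x\le\ell_0$ and is supported in the collar. Take $\theta_0=\theta(w)$ if $w$ is in the collar, and any $\theta_0$ otherwise. For small $c>0$ the map
$$
z\mapsto\big(c\,\chi(x)\min\{1,|\theta-\theta_0|\},\ \min\{x,\ell_0\}\big)
$$
is $1$-Lipschitz into the hyperbolic half-plane, where the distance is explicit.

\medskip

\noindent {\bf Potentials and the Harnack inequality.} We will also work with the operators $\Delta-W$, where $0\le W\in C_c^\infty(X)$. Their heat kernels and Green functions are written $p^W_t$ and $G^W$. The number $\ka_0$, the words regular and singular, and the amplitude $A^W$ are defined as before. Since $X$ has bounded geometry, for every $R\ge1$ we have
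\begin{equation}\label{local}
p^W_t(z,w)\asymp1\qquad\mbox{if } 1\le t\le R,\quad d(z,w)\le R.
\end{equation}
The parabolic Harnack inequality \cite{LY}, applied in each variable, gives
\begin{equation}\label{harnack}
p^W_t(z,w)\le C\,p^W_{t'}(z',w')
\end{equation}
whenever $t\ge1$, $1\le t'-t\le4$ and $d(z,z'),\,d(w,w')\le R$.

\medskip

\noindent {\bf The resolvent.} The following result is due to Mazzeo and Melrose \cite{MM}, see also \cite{Gu}. The absence of nonzero poles on the imaginary axis rests on Mazzeo's unique continuation theorem \cite{Ma}, see \cite{GZ}. A real, compactly supported potential does not affect these results, cf.\ \cite{JS}.

\begin{proposition}\label{prop.MM} The function $\ka\mapsto e^{(\rho+\ka)d}\,G^W(\ka;\cdot,\cdot)$ extends meromorphically to a neighbourhood of $\{\Rea\ka\ge0\}$, with values in the Banach space of bounded continuous functions on $\{d\ge1\}$. Its poles with $\Rea\ka\ge0$, $\ka\ne0$, are among the finitely many $\ka>0$ for which $\rho^2-\ka^2$ is an eigenvalue of $-\Delta+W$.
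\end{proposition}

In these references the spectral parameter is $s=\rho+\ka$. Away from the diagonal the kernel is written there as the sum of $(\varrho\varrho')^s$ times a smooth function on a compact blown-up product, and $(x(z)x(w))^s$ times a smooth function on the ordinary product. Here $\varrho\varrho'\asymp x(z)x(w)/\ell^2$. By \eqref{dist} this gives the form stated above.

If $\ka_0>0$, the bottom of the spectrum is an eigenvalue with a positive eigenfunction. Hence an operator is singular exactly when $G^W$ has a pole at $\ka_0$.

\section{Pointwise lower bounds for the Green function}\label{sec.green}

Proposition \ref{prop.MM} bounds the amplitude from above. We now bound it from below for real $\ka$. Put $\mathcal L_\ka=\Delta+\rho^2-\ka^2$. By \eqref{lap}, the function $\varphi=x^\rho(1-x^{1/2})$ satisfies
\begin{equation}\label{super}
\mathcal L_0\varphi=-\tfrac14x^{\rho+1/2}+O(x^{\rho+1})<0\qquad\mbox{for } x\le\ell_0,
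\end{equation}
if $\ell_0$ is small.

\begin{proposition}\label{prop.lower} Let $K>\ka_0$ and $\ka_0<\ka\le K$.

{\rm (a)} For all $z,w$ we have $G^W(\ka;z,w)\ge c\,e^{-(\rho+\ka)d}$.

{\rm (b)} If $G^W$ has a pole at $\ka_0$, the pole is simple. Moreover, for $w$ in a fixed compact set and all $z$,
$$
G^W(\ka;z,w)\ge c\,(\ka-\ka_0)^{-1}e^{-(\rho+\ka)d}.
$$
The constants do not depend on $\ka$.
\end{proposition}

\noindent {\sl Proof.} We take $\ell_0$ so small that $W=0$ on the collar and $2\ell_0$ is less than the injectivity radius of $\gamma_0$. Put $s=\rho+\ka$.

\noindent (i) {\sl A barrier.} For $\ell\le\ell_0$ and $\theta_0\in\partial X$, consider the box $Q=\{0<x\le\ve\ell,\ |\theta-\theta_0|\le2\ell\}$ and the function
$$
v=(x/\ell)^s\Big(1-\frac{|\theta-\theta_0|^2}{\ell^2}+(x/\ell)^{1/2}\Big).
$$
By \eqref{lap} we have, in $Q$,
$$
\mathcal L_\ka v=(x/\ell)^s\Big((\ka+\tfrac14)(x/\ell)^{1/2}+O(x/\ell)\Big).
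$$
We fix $\ve\in(0,1)$, independent of $\ell$, $\theta_0$ and $\ka$, so that this is nonnegative. Note that $v<0$ on the side $|\theta-\theta_0|=2\ell$, and $v\le2$ on the top $S=Q\cap\{x=\ve\ell\}$.

Let $U$ be a positive multiple of $G^W(\ka;\cdot,y)$, for any $y$, with $U\ge1$ on $S$. We claim that $v\le2U$ in $Q$. Since $\ka>0$, we have $v/\varphi\to0$ as $x\to0$. If the claim failed, $(v-2U)/\varphi$ would therefore attain a maximum $M>0$ at an interior point of $Q$ different from $y$. At that point $v-2U-M\varphi$ has a maximum equal to zero, so $\mathcal L_\ka(v-2U-M\varphi)\le0$ there. This contradicts $\mathcal L_\ka v\ge0$, $\mathcal L_\ka U=0$ and \eqref{super}. We conclude that
\begin{equation}\label{hopf}
G^W(\ka;(x,\theta_0),y)\ge\tfrac12(x/\ell)^s\min_{S}G^W(\ka;\cdot,y),\qquad x\le\ve\ell .
\end{equation}

\noindent (ii) {\sl Proof of} (a). Let $\ell=\ell(z,w)$. If $x(z)<\ve\ell$, let $S(z)$ be the top of the box with $\theta_0=\theta(z)$. Otherwise $x(z)\asymp\ell$, and we let $S(z)=\{z\}$. Define $S(w)$ in the same way. Applying \eqref{hopf} in each variable and then \eqref{dist}, we get
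\begin{equation}\label{twice}
G^W(\ka;z,w)\ge c\,e^{-sd}\min_{S(z)\times S(w)}G^W(\ka;\cdot,\cdot).
\end{equation}
By \eqref{dist}, the set $S(z)\cup S(w)$ has bounded diameter. Restricting the integral \eqref{green} to $1\le t\le2$ and using \eqref{local}, we see that the minimum is at least $c$.

\noindent (iii) {\sl Proof of} (b). Let $k\ge1$ be the order of the pole. For some pair $y_0\ne y_0'$ we have $G^W(\ka;y_0,y_0')\ge c(\ka-\ka_0)^{-k}$ as $\ka\downarrow\ka_0$. Integrating \eqref{harnack} in time gives
$$
G^W(\ka;y,y')\ge c\,\big(G^W(\ka;y_0,y_0')-C\big)
$$
for $y,y'$ in a compact set. Together with (a), this shows that $G^W(\ka;y,y')\ge c(\ka-\ka_0)^{-k}$ for such points and all $\ka\in(\ka_0,K]$. If $w$ stays in a compact set, then $\ell\ge c$, so $S(z)$ and $S(w)$ also stay in a compact set. Hence \eqref{twice} gives
$$
G^W(\ka;z,w)\ge c\,(\ka-\ka_0)^{-k}e^{-sd}.
$$
It remains to show that $k=1$. Apply the resolvent to the indicator function of a unit ball. By the last inequality, the $L^2$ norm of the result is at least
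$$
c\,(\ka-\ka_0)^{-k}\,\|x^{\rho+\ka}\|_{L^2(X)}\ge c\,(\ka-\ka_0)^{-k}\ka^{-1/2}.
$$
By the spectral theorem it is at most $C/(\ka^2-\ka_0^2)$. Letting $\ka\downarrow\ka_0$ excludes $k\ge2$, both for $\ka_0>0$ and for $\ka_0=0$. \qed

As a consequence we have a simple test for regularity.

\begin{corollary}\label{cor.test} Suppose that there is a smooth $\phi>0$ such that $f=-(\mathcal L_0-W)\phi$ is nonnegative and not identically zero. Then $\Delta-W$ is regular. In particular, on every $X$ there is a potential $0\le W\in C_c^\infty(X)$, $W\not\equiv0$, for which $\Delta-W$ is regular.
\end{corollary}

\noindent {\sl Proof.} The function $\phi$ is a positive stationary solution of $\partial_tu=(\mathcal L_0-W)u+f$. We compare it with the solutions having zero initial and boundary data on an exhaustion of $X$, and obtain
$$
\int_XG^W(\ka;z,y)f(y)\,d\mu(y)\le\phi(z)\qquad\mbox{for all }\ka>\ka_0 .
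$$
By Proposition \ref{prop.lower}(b) there can be no pole at $\ka_0$. For the last assertion, extend $\varphi$ from $\{x\le\ell_0\}$ to a smooth positive function $\phi$ on $X$. In view of \eqref{super}, it is enough to take $W$ large on $\{x\ge\ell_0\}$. \qed

\section{The 1D profiles. Uniform inversion of the Laplace transform}\label{sec.1D}

There is no geometry in this section. We fix $\ka_0\ge0$ and $j\in\{0,1\}$, with $\ka_0=0$ if $j=0$. Given $a\ge0$ and $t\ge1$, we write $\ka_*=a/2t$.

\subsection{The profiles}

An integration by parts shows that
\begin{equation}\label{phi1int}
\Phi_1(a,t)=\int_0^\infty e^{\ka_0y}\,\Phi_0(a+y,t)\,dy .
\end{equation}
From the classical Laplace transform of $\Phi_0$ we then get, for $a>0$,
\begin{equation}\label{lapphi}
\int_0^\infty e^{-\ka^2t}\,\Phi_j(a,t)\,dt=(\ka-\ka_0)^{-j}e^{-a\ka},\qquad\ka>\ka_0 .
\end{equation}
We need lower bounds in three zones.

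\medskip

\noindent {\bf Zone I}: $\ka_*\ge\ka_0+t^{-1/2}$. Here
\begin{equation}\label{zone1}
\Phi_j(a,t)\ge c\,\ka_*\,t^{-1/2}(\ka_*-\ka_0)^{-j}e^{-a^2/4t}.
\end{equation}
This is clear for $j=0$. For $j=1$, the integrand in \eqref{phi1int} is at least $\Phi_0(a,t)\exp(-(\ka_*-\ka_0)y-y^2/4t)$, and we integrate over $0<y<(\ka_*-\ka_0)^{-1}\le\sqrt t$.

\noindent {\bf Zone II}: $\ka_*<\ka_0+t^{-1/2}$ and $\ka_0>0$. The argument of $\erfc$ in \eqref{phi1} is less than $1$, so
\begin{equation}\label{zone2}
\Phi_1(a,t)\ge c\,e^{\ka_0^2t-\ka_0a}.
\end{equation}

\noindent {\bf Zone III}: $\ka_*<t^{-1/2}$ and $\ka_0=0$. Here
\begin{equation}\label{zone3}
\Phi_0(a,t)\ge c\,a\,t^{-3/2},\qquad\Phi_1(a,t)\ge c\,t^{-1/2}.
\end{equation}

Finally, the profiles vary slowly. For every $K>0$,
\begin{equation}\label{slow}
|\partial_a\log\Phi_j|+|\partial_t\log\Phi_j|\le C\qquad\mbox{if } t\ge1,\quad 1-j\le a\le Kt .
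\end{equation}
For $j=0$ this is a direct computation. For $j=1$ it follows from the identities $\partial_a\Phi_1=-\Phi_0-\ka_0\Phi_1$ and $\partial_t\Phi_1=\partial_a^2\Phi_1$, because $\Phi_0+|\partial_a\Phi_0|\le Ct^{-1/2}e^{-a^2/4t}\le C\Phi_1$ in this range.

\subsection{The inversion theorem}

\begin{theorem}\label{thm.inv} Consider a family of pairs $(a,m)$, where $a\ge1$ and $m\ge0$ is a measurable function on $(0,\infty)$ such that
$$
\int_0^\infty e^{-\ka^2s}\,m(s)\,ds=(\ka-\ka_0)^{-j}e^{-a\ka}B(\ka),\qquad\ka>\ka_0 .
$$
Assume that the functions $B$ are holomorphic in a fixed neighbourhood of $\{\Rea\ka\ge\ka_0\}$, and bounded on its compact subsets uniformly over the family. Put $\lambda=\ka_*^2$ in Zone {\rm I}, and $\lambda=\ka_0^2+1/t$ in Zones {\rm II} and {\rm III}. Then for all fixed $K,h>0$,
\begin{equation}\label{inv}
\frac1h\int_t^{t+h}e^{\lambda(t-s)}m(s)\,ds=\Phi_j(a,t)\,\big(B(\max\{\ka_0,\ka_*\})+o(1)\big)
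\end{equation}
as $a\to\infty$, uniformly over the family and for $t\ge a/K$.
\end{theorem}

\noindent {\sl Proof.} We may assume that $t\ge1$. Note that $\lambda>\ka_0^2$, and that $\lambda$ is bounded. Put $\ka_1=\ka_*$ in Zone I and $\ka_1=\ka_0$ in the other zones. Since $|\ka_1-\max\{\ka_0,\ka_*\}|\le t^{-1/2}$, it is enough to prove \eqref{inv} with $B(\ka_1)$ on the right.

Let $\mathcal T$ be the space of real continuous functions $\psi(s)=O((1+|s|)^{-4})$ whose Fourier transform $\widehat\psi(\tau)=\int\psi(s)e^{-i\tau s}ds$ has compact support. Such a transform is of class $C^2$. We first prove that for every $\psi\in\mathcal T$,
\begin{equation}\label{smooth}
\int_0^\infty\psi(t-s)\,e^{\lambda(t-s)}m(s)\,ds=\Phi_j(a,t)\,\big(\widehat\psi(0)B(\ka_1)+O(a^{-1/2})\big).
\end{equation}

\noindent (i) {\sl The error as a Fourier integral.} For $\tau\in\mathbb R$ let $\ka=\sqrt{\lambda+i\tau}$ be the principal root, so that $\Rea\ka>\ka_0$. The Laplace transforms of $m$ and $\Phi_j$ keep their form at such $\ka$, by analytic continuation. We apply Fourier inversion to $\psi$ on the left of \eqref{smooth}, and to \eqref{lapphi} on the right. The difference between the left-hand side and $\widehat\psi(0)B(\ka_1)\Phi_j(a,t)$ is then
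$$
\mathcal E=\frac{e^{\lambda t}}{2\pi}\int_{\mathbb R}e^{i\tau t}E(\tau)\,d\tau,\qquad E(\tau)=(\ka-\ka_0)^{-j}e^{-a\ka}N(\tau),
$$
where $N(\tau)=\widehat\psi(\tau)B(\ka)-\widehat\psi(0)B(\ka_1)$. We have
\begin{equation}\label{N}
|N(\tau)|\le C\,|\ka-\ka_1|\qquad\mbox{for all }\tau .
\end{equation}
On a bounded interval around $0$ containing the support of $\widehat\psi$, this follows from the Lipschitz bounds for $B$ and $\widehat\psi$, together with $|\tau|\le|\ka^2-\ka_1^2|\le C|\ka-\ka_1|$. Outside that interval $N$ is bounded and $|\ka-\ka_1|\ge c$.

We write $\ka=\alpha+i\beta$. Then $\alpha=\sqrt{\lambda+\beta^2}$, $\tau=2\alpha\beta$, and $0<d\tau/d\beta\le4\alpha$.

\noindent (ii) {\sl Zone} I. Put $y=|\beta|\sqrt t$. Since $\ka_*\ge t^{-1/2}$, we have $\ka_*\le\alpha\le\ka_*+|\beta|\le\ka_*(1+y)$. Therefore
$$
|\ka-\ka_*|\le2|\beta|,\qquad|\ka-\ka_0|\ge\ka_*-\ka_0,\qquad
a(\alpha-\ka_*)=\frac{2t\ka_*\beta^2}{\alpha+\ka_*}\ge\frac{2y^2}{2+y}.
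$$
Moreover $\lambda t-a\ka_*=-a^2/4t$. By \eqref{N} and \eqref{zone1},
$$
|\mathcal E|\le C\,\frac{\ka_*\,e^{-a^2/4t}}{t\,(\ka_*-\ka_0)^{j}}\int_0^\infty y(1+y)\,e^{-2y^2/(2+y)}\,dy\le C\,t^{-1/2}\,\Phi_j(a,t).
$$

\noindent (iii) {\sl Zone} II. Now $j=1$ and $\ka_1=\ka_0$, so \eqref{N} gives $|E|\le Ce^{-a\alpha}$. Also $\alpha-\ka_0\ge c\min\{\beta^2,|\beta|\}$. By \eqref{zone2},
$$
|\mathcal E|\le C\,e^{\ka_0^2t-\ka_0a}\int_{\mathbb R}(1+|\beta|)\,e^{-ca\min\{\beta^2,|\beta|\}}\,d\beta\le C\,a^{-1/2}\,\Phi_1(a,t).
$$

\noindent (iv) {\sl Zone} III. Here we must use the oscillation of $e^{i\tau t}$. Put $\zeta=\ka^2=1/t+i\tau$. We have $\Rea\ka\ge|\ka|/\sqrt2$ and $d\ka/d\tau=i/(2\ka)$. Hence for $k=0,1,2$, uniformly in $a\ge1$,
$$
|\partial_\tau^ke^{-a\ka}|\le C|\zeta|^{-k}e^{-a|\ka|/2},\qquad
|\partial_\tau^k\ka^{-j}|\le C|\zeta|^{-j/2-k},\qquad
|\partial_\tau^kN|\le C|\zeta|^{1/2-k}.
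$$
The last bound is \eqref{N} when $k=0$. For $k=1,2$ we have used that the derivatives of $N$ vanish outside the support of $\widehat\psi$, and that $|\zeta|\le C$ on this support. It follows that $|E''|\le C|\zeta|^{-(3+j)/2}$, and that $E$ and $E'$ vanish at infinity. Two integrations by parts give
$$
|\mathcal E|\le C\,t^{-2}\int_{\mathbb R}|\zeta|^{-(3+j)/2}\,d\tau\le C\,t^{-(3-j)/2}.
$$
By \eqref{zone3} this is at most $Ca^{-1}\Phi_0$ if $j=0$, and at most $Ct^{-1/2}\Phi_1$ if $j=1$.

Since $t\ge a/K$, estimate \eqref{smooth} is now proved in all three zones.

\noindent (v) {\sl Use of positivity.} Given $\eta>0$, there are $\psi_\pm\in\mathcal T$ with
$$
\psi_-\le h^{-1}\mathbf 1_{[-h,0]}\le\psi_+,\qquad|\widehat\psi_\pm(0)-1|\le\eta .
$$
To construct them, first choose continuous, compactly supported functions $g_\pm$ with these properties for $\eta/2$. Convolve them with an approximate identity obtained by dilating a Schwartz function from $\mathcal T$. The convolutions belong to $\mathcal T$, and they converge to $g_\pm$ uniformly with the weight $(1+|s|)^4$. Finally, add or subtract a small multiple of
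$$
\Big(\frac{\sin s}{s}\Big)^4+\Big(\frac{\sin(s-1)}{s-1}\Big)^4,
$$
which belongs to $\mathcal T$ and is comparable to $(1+|s|)^{-4}$.

Since $m\ge0$, the left-hand side of \eqref{inv} lies between the integrals \eqref{smooth} for $\psi_-$ and $\psi_+$. We let $a\to\infty$ and then $\eta\to0$. \qed

\section{Asymptotic behaviour of the heat kernel}\label{sec.asym}

We now prove Theorem \ref{thm.asym}. The argument applies without change to $\Delta-W$, and we will use it in that form in the next section. From now on we write $q_t=e^{\rho^2t}p_t$ and $q^W_t=e^{\rho^2t}p^W_t$.

\noindent (i) {\sl Time averages.} Take $a=d(z,w)\ge1$ and $m(s)=e^{\rho d}q_s(z,w)$. By \eqref{green} and \eqref{ampl}, the corresponding function $B$ is $A(\cdot\,;z,w)$. The only possible pole of $G$ in $\{\Rea\ka\ge\ka_0\}$ is $\ka_0$, and it is simple by Proposition \ref{prop.lower}. Proposition \ref{prop.MM} therefore shows that the hypotheses of Theorem \ref{thm.inv} hold. For fixed $h\in(0,1]$ we get
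\begin{equation}\label{avg}
\frac1h\int_t^{t+h}e^{\lambda(t-s)}q_s(z,w)\,ds=e^{-\rho d}\,\Phi_j(d,t)\,\big(A(\ka';z,w)+o(1)\big)
\end{equation}
as $d\to\infty$, uniformly for $t\ge d/L$.

\noindent (ii) {\sl Removing the average.} Let $d$ be large. We use the Harnack inequality \eqref{harnack}, then \eqref{avg} at time $t+2$ with $h=1$, and then \eqref{slow}. This gives
$$
\sup_{d(z',z)\le1,\ |s-t|\le1}q_s(z',w)\le C\int_{t+2}^{t+3}q_s(z,w)\,ds\le C\,e^{-\rho d}\,\Phi_j(d,t).
$$
By interior parabolic estimates, $|\partial_sq_s(z,w)|$ obeys the same bound for $t\le s\le t+1$. Hence the left-hand side of \eqref{avg} differs from $q_t(z,w)$ by at most $Ch\,e^{-\rho d}\Phi_j(d,t)$, with $C$ independent of $h$. Letting $d\to\infty$ and then $h\to0$ proves \eqref{asym}.

\noindent (iii) {\sl The amplitude.} The upper bound was seen in (i). The lower bounds are parts (a) and (b) of Proposition \ref{prop.lower}, extended to $\ka=\ka_0$ by continuity. \qed

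\section{Two-sided bounds}\label{sec.bounds}

We prove Theorems \ref{thm.reg} and \ref{thm.sing} together. Put
$$
\Psi(z,w,t)=e^{-\rho d}\,\Phi_0(1+d,t)+j\,e^{-\rho D}\,\Phi_1(D,t).
$$
In the region \eqref{region} the first term is comparable to $e^{\rho^2t}H(d,t)$. Thus both estimates say that $q_t(z,w)\asymp\Psi(z,w,t)$.

In the singular case Theorem \ref{thm.asym} is not enough, since its amplitude may be small when both points are far from $o$. We therefore split the kernel. If $X$ is singular, let $W$ be a potential given by Corollary \ref{cor.test}. If $X$ is regular, let $W=0$. In both cases $\Delta-W$ is regular, and
$$
q_t=q^W_t+u_t,\qquad u_t\ge0 .
$$
We say that a pair $(z,w)$ is {\sl separated} if $d(z,w)\ge a_0$ and both points are at distance at least $1$ from the support of $W$. Here $a_0$ is a large constant depending on $L$.

\subsection{Time averages for separated pairs}

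We claim that for separated pairs in the region \eqref{region},
\begin{equation}\label{sep}
\int_t^{t+1}q_s(z,w)\,ds\asymp\Psi(z,w,t).
\end{equation}

\noindent (i) {\sl The regular part.} Theorem \ref{thm.asym} for $\Delta-W$, together with \eqref{slow}, gives
$$
\int_t^{t+1}q^W_s(z,w)\,ds\asymp e^{-\rho d}\,\Phi_0(1+d,t)
$$
if $a_0$ is large. This proves \eqref{sep} when $X$ is regular. We now assume that $X$ is singular.

\noindent (ii) {\sl The transform of $u$.} By the resolvent identity, for $\ka>\ka_0$,
$$
\int_0^\infty e^{-\ka^2s}u_s(z,w)\,ds=\int_XG(\ka;z,y)\,W(y)\,G^W(\ka;y,w)\,d\mu(y)
=\frac{e^{-(\rho+\ka)D}}{\ka-\ka_0}\,B(\ka),
$$
where
$$
B(\ka)=\int_XA(\ka;z,y)\,A^W(\ka;y,w)\,e^{(\rho+\ka)(D-d(z,y)-d(y,w))}\,W(y)\,d\mu(y).
$$
On the support of $W$ the quantity $D-d(z,y)-d(y,w)$ is bounded, and $d(z,y),d(y,w)\ge1$. Hence the pairs $a=D$, $m(s)=e^{\rho D}u_s(z,w)$ satisfy the hypotheses of Theorem \ref{thm.inv} with $j=1$. Put $k=\ka_0+L+1$. Proposition \ref{prop.lower}(b) for $A$, and Proposition \ref{prop.lower}(a) for $A^W$, show that $B\asymp1$ on $[\ka_0,k]$.

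\noindent (iii) {\sl The case $D\le2kt$.} Since $D\ge d\ge a_0$, Theorem \ref{thm.inv} gives, for $a_0$ large,
$$
\int_t^{t+1}u_s(z,w)\,ds\asymp e^{-\rho D}\,\Phi_1(D,t).
$$
Together with (i), this proves \eqref{sep}.

\noindent (iv) {\sl The case $D\ge2kt$.} Taking $\ka=k$ in (ii) and using $u\ge0$, we get
$$
\int_t^{t+1}u_s(z,w)\,ds\le C\,e^{k^2t-(\rho+k)D}\le C\,e^{-\rho d-k^2t}.
$$
Since $\erfc y\le e^{-y^2}$ for $y\ge0$, we also have
$$
e^{-\rho D}\,\Phi_1(D,t)\le C\,e^{-\rho D-D^2/4t}\le C\,e^{-\rho d-k^2t}.
$$
On the other hand, $\Phi_0(1+d,t)\ge c\,t^{-3/2}e^{-L^2t/4}\ge c\,e^{-k^2t}$. So the contribution of $u$ and the second term of $\Psi$ are both dominated by the first term of $\Psi$, and \eqref{sep} follows from (i).

\subsection{General pairs of points}

For large $t$ and $d\le Lt$, the function $\Psi$ changes by at most a bounded factor when $z$, $w$ and $t$ are moved by bounded amounts. For the first term this is \eqref{slow}. The same applies to the second term when $D/t$ is bounded. When $D/t$ is large, the second term is dominated by the first, by the computation in (iv), which does not use separation.

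Let $a_0$ be the constant for which \eqref{sep} holds with $2L$ in place of $L$. Every point of $X$ is the origin of a minimizing ray, and such a ray spends bounded length in any set of bounded diameter. Hence there is $R$ such that every pair $(z,w)$ admits a separated pair $(z',w')$ with $d(z,z'),\,d(w,w')\le R$. If $d(z,w)\le Lt$ and $t\ge t_0$ with $t_0$ large, then $d(z',w')\le2L(t-2)$. By \eqref{harnack},
$$
c\int_{t-2}^{t-1}q_s(z',w')\,ds\le q_t(z,w)\le C\int_{t+1}^{t+2}q_s(z',w')\,ds .
$$
By \eqref{sep} and the preceding paragraph, both sides are comparable to $\Psi(z,w,t)$.

For $1\le t\le t_0$ and $d\le Lt_0$ we have $\Psi\asymp1$, and $q_t\asymp1$ by \eqref{local}. This proves \eqref{est.reg} and \eqref{est.sing}. Finally, on a singular manifold \eqref{est.sing} gives $q_t(o,o)\ge c\,t^{-1/2}$, which is incompatible with \eqref{est.reg}. \qed

\section{Einstein metrics and Kleinian groups}\label{sec.ex}

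For Einstein metrics, regularity follows from a condition on the conformal infinity alone.

\begin{corollary}\label{cor.PE} Let $X$ be asymptotically hyperbolic, with $n\ge3$ and $\mathrm{Ric}=-(n-1)g$. If the conformal infinity has nonnegative Yamabe invariant, then $p_t(z,w)\asymp H(d,t)$ in the region \eqref{region}, for every $L>0$.
\end{corollary}

\noindent {\sl Proof.} Under these assumptions Lee \cite{Lee} constructed a smooth function $f>0$, tending to infinity at the boundary, with $\Delta f=nf$ and $|\nabla f|\le f$. As in his proof of the absence of eigenvalues, we consider $\phi=f^{-\rho}$. It satisfies
$$
-\mathcal L_0\phi=\rho(\rho+1)\Big(1-\frac{|\nabla f|^2}{f^2}\Big)\phi\ge0,
$$
and the inequality is strict at a minimum point of $f$. By Corollary \ref{cor.test}, $X$ is regular, and Theorem \ref{thm.reg} applies. \qed

\noindent {\bf Remarks.} 1) The corollary covers the Riemannian AdS--Schwarzschild metrics on $\mathbb R^2\times\mathbb S^{n-2}$, $n\ge4$. These manifolds are not contractible, so they lie outside the scope of \cite{CH}.

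\noindent 2) All three types of behaviour occur. Let $X=\Gamma\backslash\Hn$ be a noncompact convex cocompact manifold, with $\Gamma$ nonelementary of critical exponent $\delta$. The Poincar\'e series of $\Gamma$ diverges at $\delta$, see \cite{Su}. Summing the Green function of $\Hn$ over $\Gamma$, we find that $X$ is regular if $\delta<\rho$, that it has a resonance at the bottom of the spectrum if $\delta=\rho$, and that $\ka_0=\delta-\rho$ if $\delta>\rho$.

\section{Comments and problems}\label{sec.comm}

\noindent $\bullet$ The range $d/t\to\infty$ corresponds to high energies, and there the size of the kernel depends on the geodesic flow. The theorem of \cite{CH} includes this range under its own hypotheses. It would be interesting to know whether \eqref{DM} holds for all $t,z,w$ on every regular manifold without conjugate points.

\noindent $\bullet$ Theorem \ref{thm.inv} uses only positivity and the form of the Green function at bounded energies. Asymptotically complex hyperbolic manifolds, such as strictly pseudoconvex domains with the Bergman metric, are a natural next case.

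\noindent $\bullet$ We have assumed a smooth compactification in order to quote Proposition \ref{prop.MM}. Einstein metrics in odd dimension generally have logarithmic terms at the boundary. Extending Corollary \ref{cor.PE} to them calls for a version of that proposition with finite regularity.

\noindent $\bullet$ On universal covers of closed negatively curved manifolds, Ledrappier and Lim \cite{LL} proved that the polynomial correction at fixed points is always $t^{-3/2}$. Theorem \ref{thm.sing} shows that in the asymptotically hyperbolic class the possible corrections are exactly $t^{-3/2}$, $t^{-1/2}$ and $1$.

\end{document}
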